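\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\lc}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\spn}{span}

\title{Determination of a fully anisotropic elastic medium from transient displacement fields, without unique continuation}
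\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the internal displacement fields of a smooth elastic body shaken at its boundary determine its $21$ moduli and its density up to one constant factor. The data may be transient, or time-harmonic in an arbitrarily narrow band of frequencies. No unique continuation, Runge approximation, smallness or non-trapping assumption is made, and the symmetry class may change from point to point. We assume that the fastest wave is simple and never purely transverse, and we exclude bodies containing two different patches of an explicit, exactly separable type. Where the polarization of the fastest wave is non-degenerate, finitely many fields give an explicit and Lipschitz stable reconstruction.
\end{abstract}

\section{Introduction}

We study the recovery of the stiffness tensor $C$ and the density $\rho$ of an elastic body $X\subset\R^3$ from displacements measured inside it. The body starts from rest and is shaken at its boundary, so that the displacement solves
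\begin{equation}\label{eq:wave}
\rho\,\partial_t^2u-\dv(C:\eps(u))=0\quad(\R\times X),\qquad u|_{\R\times\partial X}=g,\qquad u=0\ \text{ for }t\le0,
\end{equation}
where $\eps(u)=\frac12(\nabla u+\nabla u^T)$. This is the quantitative step of transient elastography. Its time-harmonic version models magnetic resonance elastography.

For isotropic media, uniqueness and stability results are given in \cite{MY,BBIM,Lai}; see \cite{JLN} for isotropic viscoelastic media. The fully anisotropic problem was treated by Bal, Monard and Uhlmann \cite{BMU}, following the scalar theory of \cite{BU}. They reconstruct $C$ algebraically from static fields whose derivatives satisfy certain rank conditions. They show that such fields exist if $C$ is close to a constant tensor, or if the elasticity system has the Runge approximation property. The recent analysis \cite{BKS} likewise starts from a rank condition on the data. For boundary or scattering data the fully anisotropic problem has been solved in the linearization at a homogeneous isotropic medium \cite{LMOSZ}.

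The Runge hypothesis is what keeps the result of \cite{BMU} from applying to general media. It is dual to unique continuation, which is known only for special anisotropies (see \cite{NUW}) and which fails for some smooth elliptic operators \cite{Plis}. In this paper we remove that hypothesis for dynamic data.

We do not prove unique continuation, and we do not verify the rank conditions of \cite{BMU} everywhere. We use instead two families of fields that always reach every point of the body. The first consists of high-frequency pressure waves, which travel along shortest paths. They determine $\rho$ and $15$ of the $21$ moduli. They cannot determine the other six: in a homogeneous isotropic region there is an infinite-dimensional space of compactly supported perturbations that no pressure wave detects. Shear waves would detect them, but we have no way to steer a shear wave through an arbitrary anisotropic shell. The second family consists of the rigid rotations, which are limits of combinations of measured fields. We show that an undetected perturbation is a weighted Hessian, and hence is definite on some ball. On that ball the shear part of every wave is analytic in time. Since waves start from rest it vanishes, and this contradicts the presence of the rotations.

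Several ingredients come from earlier work. The pointwise algebraic inversion of Section \ref{sec:algo} is the method of \cite{BU,BMU}. Playing an elliptic equation against causality goes back to the ``shrink and spread'' argument of McLaughlin and Yoon \cite{MY}; here analyticity in time replaces their use of unique continuation. Analytic dependence on the frequency was brought to hybrid imaging by Alberti \cite{Alberti}. Recovering a generic tensor from one wave mode is the theme of \cite{dHILV}. The microlocal decoupling of a simple mode is due to Taylor \cite{Taylor}, and Section \ref{sec:lines} is modelled on the theory of degenerate Hessians in \cite{HN}.

The next section states the results and ends with an outline of the paper.

\section{Main results}\label{sec:main}

\paragraph{Preliminary notation and definitions.}
Let $X\subset\R^3$ be a bounded connected open set with smooth boundary. Repeated indices are summed, $\lc_{ijk}$ is the permutation symbol, $S_3$ is the space of real symmetric $3\times3$ matrices, and $\xi\odot y=\frac12(\xi\otimes y+y\otimes\xi)$. We write $[\gamma]$ for the matrix of $y\mapsto\gamma\times y$.

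An \emph{elasticity tensor} is a real tensor with $H_{ijkl}=H_{jikl}=H_{klij}$; no positivity is implied. We set
\[
L_Hu=-\dv(H:\eps(u)),\qquad h(\xi)_{ik}=H_{ijkl}\xi_j\xi_l .
\]
A \emph{medium} is a pair $(C,\rho)$, smooth on $\Xb$, in which $\rho>0$ and $C$ is an elasticity tensor with $e:C:e\ge c_0\,e:e$ for all $e\in S_3$ and some $c_0>0$. Put $A=\rho^{-1}L_C$. Its principal symbol is the Christoffel matrix $a(x,\xi)_{ik}=\rho^{-1}C_{ijkl}\xi_j\xi_l$, whose largest eigenvalue we denote by $\lambda(x,\xi)$.

A \emph{transient field} is a solution of \eqref{eq:wave} with $g\in C_c^\infty((0,\infty)\times\partial X)$. A \emph{time-harmonic field} with frequency $\omega$ is a solution $u\in C^\infty(\Xb)$ of $Au=\omega^2u$, where $\omega^2$ is not a Dirichlet eigenvalue of $A$. A \emph{static field} is one with $\omega=0$.

To each $b\in S_3$ we associate the elasticity tensor $H_b$ defined by $e:H_b:e=-4\,b:\cof e$. Explicitly,
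\begin{equation}\label{eq:Hb}
(H_b:e)_{ij}=-2\lc_{mik}\lc_{njl}b_{mn}e_{kl},\qquad y\cdot h_b(\xi)y=(\xi\times y)\cdot b(\xi\times y).
\end{equation}
The $H_b$ form the six-dimensional space of elasticity tensors whose totally symmetric part is zero. The following algebraic fact is used throughout.

\begin{lemma}\label{lem:alg}
Let $v:\Sp\to\Sp$ be real-analytic with $v(\xi)\cdot\xi>0$ for all $\xi$. Let $H$ be an elasticity tensor with $h(\xi)v(\xi)=0$ for all $\xi\in\Sp$. Then $H=H_b$ for some $b\in S_3$. If $\rank b\ge2$, then $v(\xi)=\xi$ for all $\xi$. If $b=\pm\beta\otimes\beta$, then $\beta\cdot(\xi\times v(\xi))=0$ for all $\xi$.
\end{lemma}

\paragraph{Main results.}
We call an open set $U\subset X$ a \emph{separable patch with factor $\ell$} if $\ell$ is an affine function without zeros in $U$ and
\begin{equation}\label{eq:patch}
\curl\big(\ell^{-2}A(\ell^2\nabla\psi)\big)=0\quad\text{in }U,\qquad\text{for all }\psi\in C^\infty(U).
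\end{equation}
In such a patch pressure waves decouple exactly, at all frequencies. A homogeneous isotropic region is a patch with factor $1$. Inhomogeneous media with exact decoupling were studied in \cite{Hook,SB}.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{itemize}
\item[A.] For all $x\in\Xb$ and $\xi\ne0$, the eigenvalue $\lambda(x,\xi)$ is simple and its eigenvectors are not orthogonal to $\xi$.
\item[B.] The factors of any two separable patches are proportional.
\end{itemize}
\end{hypothesis}

Under Hypothesis \ref{hyp}.A, let $v(x,\xi)$ be the unit eigenvector with $v\cdot\xi>0$. It is smooth, and real-analytic in $\xi\neq0$. We call a point $x$ \emph{axial} if there is $\beta\ne0$ with $\beta\cdot(\xi\times v(x,\xi))=0$ for all $\xi$. The axial points form a closed set, which contains all points of isotropy or transverse isotropy.

\begin{remark}
Hypothesis A says that the quasi-pressure wave is faster than the quasi-shear waves and is never purely transverse. It is a pointwise open condition that holds for all isotropic media. For an \emph{arbitrary} $C$, it holds for $C+k\,I\otimes I$ once $k$ is large, which is the nearly incompressible regime of soft tissue. Nothing is assumed about the two shear speeds or their rays.
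\end{remark}

\begin{remark}
Hypothesis B can fail only if the body contains a patch with a non-constant factor, together with a second patch with a different factor. Such patches are very special. The terms of order four in \eqref{eq:patch} force $\xi$ to be an eigenvector of $a(x,\xi)$ for every $\xi$. If the patch is isotropic, with Lam\'e parameters $\lambda_L,\mu$, the terms of order three force
\[
2\nabla\mu-(\lambda_L+2\mu)\nabla\log\rho=2(\lambda_L+\mu)\,\nabla\ell/\ell .
\]
\end{remark}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let the medium $(C,\rho)$ satisfy Hypothesis \ref{hyp}.A. Let $C'$ be an elasticity tensor and $\rho'$ a positive function, both smooth on $\Xb$. Assume one of the following:
\begin{itemize}
\item[(i)] every transient field of $(C,\rho)$ solves $\rho'\partial_t^2u+L_{C'}u=0$;
\item[(ii)] for some open interval $I\subset(0,\infty)$, every time-harmonic field of $(C,\rho)$ with frequency $\omega\in I$ solves $L_{C'}u=\omega^2\rho'u$.
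\end{itemize}
Then there are a constant $k>0$ and $b\in C_c^\infty(X;S_3)$, vanishing at all non-axial points, such that $\rho'=k\rho$ and $C'=kC+H_b$. If Hypothesis \ref{hyp}.B also holds, then
\[
(C',\rho')=k\,(C,\rho)\quad\text{in }X .
\]
\end{theorem}

The constant $k$ cannot be removed, since it does not affect the fields. No boundary values of the coefficients are assumed known. Away from axial points, finitely many fields suffice and the inversion is explicit.

\begin{theorem}[Reconstruction and stability]\label{thm:stab}
Let $(C,\rho)$ satisfy Hypothesis \ref{hyp}.A. Let $\Omega\subset X$ be a connected Lipschitz domain whose closure contains no axial point, let $x_0\in\Omega$, and let $I\subset(0,\infty)$ be an open interval. There are time-harmonic fields $u^{(1)},\dots,u^{(N)}$ with frequencies in $I$ which, together with $\rho(x_0)$, determine $(C,\rho)$ in $\Omega$ through \eqref{eq:recon} and \eqref{eq:rho}.

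Moreover, let $u'^{(j)}$ be time-harmonic fields, with the same frequencies, of a medium $(C',\rho')$ with $\rho'(x_0)=\rho(x_0)$. Then for every integer $p\ge1$,
\begin{equation}\label{eq:stab}
\|(C-C',\ \dv C-\dv C',\ \rho-\rho')\|_{W^{p,\infty}(\Omega)}\le K_p\sum_{j=1}^N\|u^{(j)}-u'^{(j)}\|_{W^{p+2,\infty}(\Omega)} .
\end{equation}
The constant depends on $(C',\rho')$ only through a bound for $(C',\log\rho')$ in $W^{p+1,\infty}(\Omega)$. The same holds after a small smooth perturbation of the boundary values of the $u^{(j)}$.
\end{theorem}

\begin{remark}
The interval $I$ may be arbitrarily short and arbitrarily close to zero. However, the purely static problem for general smooth tensors is not settled here. We also do not know whether Hypothesis B is necessary, and we prove no stability estimate at axial points.
\end{remark}

\paragraph{Outline.}
Section \ref{sec:alg} proves Lemma \ref{lem:alg}. Section \ref{sec:fields} describes the fields that can be generated from the boundary. Section \ref{sec:algo} gives the reconstruction formulas and proves Theorem \ref{thm:stab}. Section \ref{sec:unique} proves Theorem \ref{thm:unique}.

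\section{Proof of Lemma \ref{lem:alg}}\label{sec:alg}

Put $f(\xi,y)=y\cdot h(\xi)y=(\xi\odot y):H:(\xi\odot y)$, so that $f(\xi,y)=f(y,\xi)$. The function $f$ determines $H$. Indeed, the matrices $\xi\odot y$ fill an open piece of the irreducible cubic $\{\det=0\}\subset S_3$, on which no nonzero quadratic form vanishes. Assume $H\ne0$. Since $h(\xi)v(\xi)=0$, the maximal rank of $h(\xi)$ is $2$ or $1$.

\paragraph{Maximal rank two.}
Extend $v$ to be homogeneous of degree $0$ and differentiate $f(\xi,v(\xi))=0$. Since $\partial_yf(\xi,v)=2h(\xi)v=0$, we get $\partial_\xi f(\xi,v)=0$. By the symmetry of $f$, this reads $h(v(\xi))\xi=0$.

The map $v$ is homotopic to the identity, hence onto. So $h(v(\xi))$ has rank $2$ for $\xi$ in a nonempty open set. Its kernel then contains the unit vectors $\xi$ and $v(v(\xi))$, and both have positive scalar product with $v(\xi)$. Thus they coincide, and $v\circ v=\mathrm{id}$ on $\Sp$ by analyticity.

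Suppose $v\ne\mathrm{id}$. Its fixed points then form a null set. The map $\phi(\xi)=(\xi+v(\xi))/|\xi+v(\xi)|$ is homotopic to the identity and satisfies $\phi\circ v=\phi$. Choose a regular value of $\phi$ that is not the image of a fixed point. Its preimages are paired by $v$, so $\phi$ has even degree, a contradiction. Hence $v(\xi)=\xi$ and $f(\xi,\xi)=0$. The totally symmetric part of $H$ therefore vanishes, and $H=H_b$.

\paragraph{Maximal rank one.}
By unique factorization, $h(\xi)=q(\xi)\,w(\xi)\otimes w(\xi)$ with homogeneous polynomials $q,w$ and $\deg q+2\deg w=2$. The symmetry of $f$ then gives $f=\pm(y\cdot N\xi)^2$, with $N\ne0$ symmetric or skew. (If $w$ is constant, $N$ is a multiple of $w\otimes w$.) From $hv=0$ we get $v(\xi)\cdot N\xi=0$ for all $\xi$. We now use a remark that will serve again:
\begin{equation}\label{eq:sym}
\text{if }S\in S_3\text{ and }v(\xi)\cdot S\xi=0\text{ for all }\xi,\text{ then }S=0 .
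\end{equation}
It follows by taking for $\xi$ the eigenvectors of $S$. So $N$ is skew, which means that $H=H_b$ with $b=\pm\beta\otimes\beta$.

\medskip
Thus $\rank b\ge2$ occurs only in the first case. If $b=\pm\beta\otimes\beta$, then $h(\xi)=\pm(\beta\times\xi)\otimes(\beta\times\xi)$, which gives the last assertion. \qed

\section{Fields generated from the boundary}\label{sec:fields}

From now on $(C,\rho)$ satisfies Hypothesis \ref{hyp}.A. Let $\V\subset C^\infty(\Xb;\mathbb C^3)$ be the complex span of the snapshots $u(t,\cdot)$ of all transient fields.

\subsection{Transient, time-harmonic and static fields}

\begin{lemma}\label{lem:freq}
Let $\F$ be a continuous linear functional on $C^\infty(\Xb;\mathbb C^3)$ and let $I\subset(0,\infty)$ be an open interval. Then $\F$ vanishes on $\V$ if and only if it vanishes on all time-harmonic fields with frequency in $I$. In that case $\F$ vanishes on all static fields, and in particular on all rigid motions.
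\end{lemma}

\begin{proof}
Let $u_z^f$ solve $Au=zu$ with $u|_{\partial X}=f\in C^\infty(\partial X)$. The function $z\mapsto\F(u^f_z)$ is holomorphic outside the Dirichlet spectrum of $A$, which is a discrete subset of $(0,\infty)$. By conservation of energy and elliptic regularity, a transient field is bounded in time in every Sobolev norm. Its Laplace transform at $\sigma>0$ is $u_{-\sigma^2}^{f}$, with $f=\hat g(\sigma)$.

Taking $g=\theta(t)f(x)$ with $\theta\ge0$ for one direction, and using injectivity of the Laplace transform for the other, we see that $\F$ vanishes on $\V$ exactly when $\F(u_z^f)=0$ for all $f$ and all $z<0$. The lemma follows by analytic continuation in $z$.
\end{proof}

\subsection{Pressure waves}

Extend $(C,\rho)$ to a medium on $\R^3$ that is constant outside a ball. Hypothesis A persists on a bounded open set $X_1\supset\Xb$. Pseudodifferential operators below are classical and properly supported, symbols are left symbols, and $\equiv$ denotes equality modulo smoothing operators. We use the standard calculus and propagation theory, as in \cite{Taylor}.

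On $X_1$ there are a $3\times1$ operator $E$ with symbol $e_1+e_0+\cdots$ and a scalar operator $\Lambda$ with symbol $\lambda+\lambda_1+\cdots$ (subscripts denote homogeneity) such that
\begin{equation}\label{eq:E}
AE\equiv E\Lambda,\qquad e_1=i|\xi|\,v .
\end{equation}
Indeed, for $j\le0$ the terms of degree $j+2$ give an equation $(a-\lambda)e_j-\lambda_{j+1}e_1=r_j$, where $r_j$ depends only on earlier terms. Since $\lambda$ is simple, this has a unique solution with $e_j\cdot v=0$. All terms, and their $x$-derivatives, are real-analytic in $\xi\ne0$.

\begin{lemma}\label{lem:P}
Let $x_0\in\Xb$, and let $D$ be a differential operator with $(Du)(x_0)=0$ for all $u\in\V$. Then every homogeneous term of the symbol of $DE$ vanishes at $(x_0,\xi)$, for all $\xi\ne0$. In particular, if $D\V=0$ in $X$, then $DE\equiv0$ in $X$.
\end{lemma}

\begin{proof}
We have $\lambda=\max_{|y|=1}\rho^{-1}(\xi\odot y):C:(\xi\odot y)$. This is a maximum of uniformly positive quadratic forms in $\xi$, so $\partial_\xi^2\lambda>0$. Hence $\sqrt\lambda$ is the dual norm of a smooth Finsler metric on $X_1$. Choose an open set $X_2$ with $\Xb\subset X_2\Subset X_1$. A shortest path from $x_0$ to $\partial X_2$ is the projection of a bicharacteristic of $\sqrt\lambda$. So there are $T>0$ and an open cone $\Gamma$ such that the bicharacteristic from $(x_0,\xi)$, $\xi\in\Gamma$, stays over $X_1$ up to time $T$ and lies over $X_1\setminus\Xb$ at time $T$.

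Fix $\xi\in\Gamma$ and let $\varphi_s=\chi(x)e^{isx\cdot\xi}$, where $\chi=1$ near $x_0$, $\chi$ has small support, and $s\to\infty$. Remainders $O(s^{-\infty})$ are meant in $C^\infty$. Choose $P$ with principal symbol $\sqrt\lambda$ and $P^2\equiv\Lambda$. Solve $\partial_t\psi_s=\pm iP\psi_s+O(s^{-\infty})$ on $[-T,0]$ with $\psi_s(0)=\varphi_s$, choosing the sign so that $\psi_s$ follows the above bicharacteristics as $t$ decreases. By propagation of singularities, we may take $\psi_s$ supported in a fixed compact subset of $X_1$, and $\psi_s(-T)=O(s^{-\infty})$ near $\Xb$. By \eqref{eq:E}, $w_s=E\psi_s$ satisfies $(\partial_t^2+A)w_s=O(s^{-\infty})$.

Multiply the Cauchy data of $w_s$ at $t=-T$ by a fixed cutoff that vanishes near $\Xb$ and changes them only by $O(s^{-\infty})$. Let $u_s$ be the exact solution in $\R^3$ with these data. Energy estimates give $u_s-w_s=O(s^{-\infty})$ on $[-T,0]$. By finite speed of propagation, $u_s$ vanishes in $X$ for $t$ near $-T$. After a shift of time, its restriction to $X$ therefore agrees on this interval with a complex combination of transient fields. Thus $u_s(0)\in\V$, and
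\[
(DE\varphi_s)(x_0)=O(s^{-\infty}).
\]
Expanding in powers of $s$ proves the claim for $\xi\in\Gamma$. Analyticity extends it to all $\xi\ne0$.
\end{proof}

Apply the lemma to $Du=S:\eps(u)$ with $S\in S_3$, and use \eqref{eq:sym}. We find that
\begin{equation}\label{eq:span}
\text{at each }x\in\Xb,\text{ the strains of the real elements of }\V\text{ span }S_3 .
\end{equation}

\subsection{Static fields near the boundary}

\begin{lemma}\label{lem:collar}
For $x$ in a neighborhood of $\partial X$ in $\Xb$, every $2$-jet that satisfies $L_Cu=0$ at $x$ is the $2$-jet of a static field.
\end{lemma}

\begin{proof}
These jets form a space of dimension $27$, and linear independence of jets is an open condition. So it suffices to treat $x\in\partial X$. Use coordinates $(x',x_3)$ in which $X$ is locally $\{x_3>0\}$.

Consider a functional on $2$-jets at $x$ that vanishes on all static fields. Subtract a combination of the three equations to eliminate $\partial_3^2u$. What remains has the form $(D_1u+D_2\partial_3u)(x)$, with tangential differential operators $D_1,D_2$ with constant coefficients. We must show that $D_1=D_2=0$.

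The map $u|_{\partial X}\mapsto\partial_3u|_{\partial X}$ on static fields is pseudodifferential of order one \cite[Section 20.1]{Hormander}. Its principal symbol $N(\xi')$ at $x$ sends $U(0)$ to $U'(0)$, for the solutions of $a(x,\xi',D_s)U=0$ that decay as $s\to+\infty$. Suppose $(D_1,D_2)\ne0$. Let $j=\max(\operatorname{ord}D_1,\operatorname{ord}D_2+1)$, and let $d_1,d_2$ be the parts of their symbols of degrees $j$ and $j-1$. Then $d_1(\xi')+d_2(\xi')N(\xi')=0$. Replacing $\xi'$ by $-\xi'$ gives $d_1(\xi')-d_2(\xi')N(-\xi')=0$. Hence
\[
d_2(\xi')\big(N(\xi')+N(-\xi')\big)=0 .
\]
The matrix in parentheses is invertible. Indeed, a null vector would let us glue a decaying solution for $\xi'$ to the reflection of one for $-\xi'$. This would give a nonzero solution of $a(x,\xi',D_s)U=0$ that decays at both ends of $\R$, contrary to ellipticity. So $d_2=d_1=0$, a contradiction.
\end{proof}

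\section{Reconstruction algorithm and its stability}\label{sec:algo}

\subsection{Reconstruction of the normalized tensor}

Put $c=C/\rho$ and $d_{jkl}=\rho^{-1}\partial_iC_{ijkl}$. A time-harmonic field with strain $\eps$ satisfies
\begin{equation}\label{eq:lin}
c_{ijkl}\,\partial_i\eps_{kl}+d_{jkl}\,\eps_{kl}=-\omega^2u_j,\qquad j=1,2,3 .
\end{equation}
At each point this is a linear system for $y=(c,d)\in\R^{21+18}$.

Let $x\in\overline\Omega$. Suppose that $(H,J)\in\R^{21+18}$ solves the homogeneous system at $x$ for all fields with frequency in $I$. By Lemma \ref{lem:freq} it does so for all $u\in\V$, and Lemma \ref{lem:P} gives $h(\xi)v(x,\xi)=0$. Since $x$ is not axial, $H=0$ by Lemma \ref{lem:alg}. Then $J=0$ by \eqref{eq:span}.

So finitely many real fields make the system injective at $x$, and hence near $x$. By compactness, there are fields $u^{(1)},\dots,u^{(N)}$ for which the stacked system $\M y=r$ is injective at every point of $\overline\Omega$. This property is stable under small changes of their boundary values. We obtain
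\begin{equation}\label{eq:recon}
(c,d)=(\M^T\M)^{-1}\M^Tr .
\end{equation}

\subsection{Reconstruction of the density}

By definition, $d_{jkl}=\partial_ic_{ijkl}+c_{ijkl}\partial_i\log\rho$. The matrix $G_{li}=c_{ijjl}$ is positive definite, because $\xi\cdot G\xi=\tr a(x,\xi)$. Contracting $j$ with $k$ gives
\begin{equation}\label{eq:rho}
(G\,\nabla\log\rho)_l=d_{jjl}-\partial_ic_{ijjl}.
\end{equation}
This determines $\rho$ from $\rho(x_0)$. Finally $C=\rho c$ and $\dv C=\rho d$.

\subsection{Proof of Theorem \ref{thm:stab}}

It remains to prove \eqref{eq:stab}. Let $\delta$ be the sum on its right-hand side. The primed quantities satisfy $\M'y'=r'$, so
\[
\M(y-y')=r-r'-(\M-\M')y' .
\]
Since $\M$ has a smooth left inverse on $\overline\Omega$, we get $\|y-y'\|_{W^{p,\infty}}\lesssim\delta$. Subtracting the two versions of \eqref{eq:rho} gives $\|\nabla\log(\rho/\rho')\|_{W^{p-1,\infty}}\lesssim\delta$. Integration from $x_0$ gives $\|\rho-\rho'\|_{W^{p,\infty}}\lesssim\delta$, and \eqref{eq:stab} follows. \qed

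\section{Reconstructible tensors: proof of Theorem \ref{thm:unique}}\label{sec:unique}

Put $A'=\rho'^{-1}L_{C'}$. Under assumption (i), $A'=A$ on $\V$. The same holds under (ii), by Lemma \ref{lem:freq} applied to the components of $u\mapsto(A'u-Au)(x)$. Lemma \ref{lem:P} gives $A'E\equiv AE\equiv E\Lambda$ in $X$.

\subsection{The density and fifteen moduli}

The scalar operator $W=E^*\rho E$ is elliptic, and $W\Lambda\equiv E^*L_CE$ is formally self-adjoint. Hence $W\Lambda\equiv\Lambda^*W$. The same holds for $W'=E^*\rho'E$. So $W^{-1}W'$ commutes with $\Lambda$ modulo smoothing operators. Its principal symbol is $\rho'/\rho$, and therefore
\[
\partial_\xi\lambda\cdot\nabla(\rho'/\rho)=0\qquad\text{for all }\xi\neq0 .
\]
Since $\xi\cdot\partial_\xi\lambda=2\lambda>0$, the ratio $\rho'/\rho$ is constant. After rescaling we may assume $\rho'=\rho$.

Put $H=C'-C$ and $Q=L_H$. Then
\begin{equation}\label{eq:QE}
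Q\V=0,\qquad QE\equiv0\quad\text{in }X .
\end{equation}
In particular $hv=0$. By Lemma \ref{lem:alg}, $H=H_b$ with $b$ smooth on $\Xb$, and $b=0$ at non-axial points.

By Lemma \ref{lem:freq}, $Q$ annihilates all static fields. By Lemma \ref{lem:collar}, at a point near $\partial X$ the operator $Q$ is therefore a matrix multiple of $A$, so $h(\xi)=N a(x,\xi)$ for some matrix $N$. Then $Nv(x,\xi)=0$ for all $\xi$, which forces $N=0$. Thus $b\in C_c^\infty(X;S_3)$, and the first assertion of the theorem is proved. We extend $b$ by zero to $\R^3$.

\subsection{The equation satisfied by $b$}

Let $b_m$ be the rows of $b$, and let $K=\Curl b$ be the matrix with rows $\curl b_m$. Then $\tr K=0$, and for all vectors $y,y'$,
\begin{equation}\label{eq:codazzi}
(\partial_yb)y'-(\partial_{y'}b)y=K(y\times y').
\end{equation}
From \eqref{eq:Hb} and $2\lc_{njl}\partial_j\eps_{kl}=\partial_k(\curl u)_n$ we obtain
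\begin{equation}\label{eq:Q1}
(Qu)_i=\lc_{ikm}\big(b_{mn}\partial_k(\curl u)_n-2K_{ml}\,\eps_{kl}(u)\big).
\end{equation}
Now use $2\eps_{kl}=2\partial_ku_l-\lc_{kln}(\curl u)_n$ together with
\begin{equation}\label{eq:curlb}
(\curl bw)_i=(K^Tw)_i+\lc_{ikm}b_{mn}\partial_kw_n .
\end{equation}
This turns \eqref{eq:Q1} into
\begin{equation}\label{eq:Q2}
Qu=\curl(b\curl u)-2K^T\curl u-2\curl(Ku)+Z_0u,
\end{equation}
where $Z_0$ is a smooth matrix function.

Near any point of $\Xb$, apply \eqref{eq:Q1} to six elements of $\V$ with independent strains, which exist by \eqref{eq:span}. It follows that the linear map $e\mapsto(\lc_{ikm}K_{ml}e_{kl})_i$ on $S_3$ has norm $O(|b|)$. It sends $\xi\otimes\xi$ to $\xi\times K\xi$, and these values determine the traceless matrix $K$. By compactness,
\begin{equation}\label{eq:Kb}
|K|\le K_0\,|b|\quad\text{in }\R^3 ,
\end{equation}
where $K_0$ is a constant and $|\cdot|$ is the operator norm.

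For $j=1,2,3$, let $\Omega_j$ be the interior of $\{\rank b=j\}$. The union of these sets is dense in $\{b\ne0\}$, and $\Omega_2\cup\Omega_3$ is dense in the open set $\Omega_+=\{\rank b\ge2\}$.

\begin{lemma}\label{lem:gamma}
There is a smooth real vector field $\gamma$ on $X$ such that $2K=b[\gamma]$ on $\overline{\Omega_+}$.
\end{lemma}

\begin{proof}
On $\Omega_+$ we have $e_1=i\xi$ by Lemma \ref{lem:alg}. So $E=\nabla+E_0$ there, where $E_0$ has order $0$ and principal symbol $e_0$. Put $n=\xi\times e_0$, so that $n\cdot\xi=0$. By \eqref{eq:Q2}, the second-order symbol of $QE$ is $-\xi\times(bn-2K\xi)$. Hence
\begin{equation}\label{eq:n}
bn=2K\xi+m\,\xi ,
\end{equation}
where the scalar $m(x,\xi)$ is continuous for $\xi\ne0$. We claim that at each point of $\Omega_+$, $m$ is independent of $\xi$ and $n$ is linear in $\xi$.

\emph{Rank two.} Let $\tau$ span $\ker b$. Then $m\,\tau\cdot\xi=-2\tau\cdot K\xi$. The right-hand side is a linear form that vanishes on $\tau^\perp$, so $m$ is constant. Thus $n=N\xi+g(\xi)\tau$, with a matrix $N$ and a function $g$ continuous for $\xi\neq0$. From $\xi\cdot N\xi+g\,\tau\cdot\xi=0$ we see in the same way that $g$ is linear.

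\emph{Rank three.} Put $q_0=\xi\cdot b^{-1}\xi$ and $q_1=\xi\cdot b^{-1}K\xi$. From $n\cdot\xi=0$ we get $m=-2q_1/q_0$ where $q_0\neq0$, so $m$ and $n$ are real. Since $Q\nabla\equiv-QE_0$ and $Q=Q^*$, we have on $\Omega_3$
\[
\nabla^*Q\nabla\equiv-(Q\nabla)^*E_0\equiv E_0^*QE_0 .
\]
The left-hand side is a differential operator. So the second-order symbol of the right-hand side,
\[
n\cdot bn=4\,K\xi\cdot b^{-1}K\xi-4q_1^2/q_0,
\]
is a polynomial. The nondegenerate quadratic form $q_0$ is irreducible, so it divides $q_1$. Hence $m$ is constant, and $n$ is linear by \eqref{eq:n}.

A linear field orthogonal to $\xi$ is a cross product. So on $\Omega_+$ we have $\operatorname{Re}n=\gamma\times\xi$, with
\[
\gamma(x)=\frac3{8\pi}\operatorname{Re}\int_{\Sp}\xi\times(\xi\times e_0(x,\xi))\,dS(\xi).
\]
This formula defines $\gamma$ smoothly on all of $X$. By \eqref{eq:n}, $b[\gamma]=2K+(\operatorname{Re}m)I$. Taking traces gives $\operatorname{Re}m=0$.
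\end{proof}

\begin{lemma}\label{lem:M}
Let $\gamma$ be any smooth real vector field with $2K=b[\gamma]$ on an open set $U\subset X$. Put $R=\curl-[\gamma]$ and $M_{kp}=\partial_k\gamma_p+\frac12\gamma_k\gamma_p$. Then $Q=R^*bR$ in $U$. Moreover, at each point of $U$:
\begin{itemize}
\item[(a)] if $\rank b=3$, then $M=0$;
\item[(b)] if $\rank b=2$ and $b\tau=0$, then $\tau_kM_{kp}=0$ for all $p$;
\item[(c)] if $\rank b=1$ and $b\tau=0$, then $\tau\cdot M\tau=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The assumption says that
\begin{equation}\label{eq:rows}
2\curl b_m=-\gamma\times b_m,\qquad m=1,2,3 .
\end{equation}
Taking the divergence gives $b\curl\gamma=0$. Put $F\psi=\nabla\psi-\psi\gamma$. Then $RF\psi=-\psi\curl\gamma$, so $bRF=0$.

We have $R^*=\curl+[\gamma]$ and $2K^T=-[\gamma]b$. By \eqref{eq:Q2}, $Z=Q-R^*bR$ is therefore multiplication by a matrix. This matrix is real and symmetric, since $Z=Z^*$. Now
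\[
F^*ZE=F^*QE-(bRF)^*RE\equiv0 .
\]
The principal symbol gives $\xi\cdot Zv=0$ for all $\xi$, and $Z=0$ by \eqref{eq:sym}.

Since $Q$ annihilates constant vectors $y$, we obtain $\curl(b(\gamma\times y))+\gamma\times b(\gamma\times y)=0$. By \eqref{eq:curlb} this means
\[
\lc_{ikm}\lc_{npq}\,b_{mn}M_{kp}=0\qquad\text{for all }i,q .
\]
At a given point, choose an orthonormal eigenbasis of $b$, with eigenvalues $\mu_1,\mu_2,\mu_3$. The equations become
\[
\mu_kM_{ij}=0,\qquad\mu_iM_{jj}+\mu_jM_{ii}=0\qquad(\{i,j,k\}=\{1,2,3\},\ \text{no summation}).
\]
Statements (a)--(c) follow directly.
\end{proof}

\subsection{The matrix $b$ is nowhere definite}

\begin{lemma}\label{lem:indef}
Every ball $B\subset\Omega_3$ is a separable patch whose factor satisfies $\ell\gamma=2\nabla\ell$ in $B$. There is no point at which $b$ is positive or negative definite.
\end{lemma}

\begin{proof}
\emph{Step 1. Exact decoupling.}
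By Lemma \ref{lem:M}(a), $\curl\gamma=0$ in $B$. So $\gamma=2\nabla\log\ell$ with $\ell>0$, and $\nabla^2\ell=\frac12\ell M=0$. With $\alpha=\ell^2$, the factorization $Q=R^*bR$ reads
\begin{equation}\label{eq:Q3}
Qu=\alpha^{-1}\curl\big(\alpha^2b\,\curl(\alpha^{-1}u)\big).
\end{equation}
The operator $Y=\curl\alpha^{-1}E$ satisfies $\dv Y=0$ and $\curl\alpha^2bY\equiv0$. Its leading symbol $y$ thus satisfies $\xi\cdot y=0$ and $\xi\times by=0$. This forces $y=0$ wherever $\xi\cdot b^{-1}\xi\ne0$, and hence everywhere. By induction on the order, $Y\equiv0$.

Consequently $E\equiv\alpha\nabla T$, where $T=\Delta^{-1}\dv\alpha^{-1}E$ is scalar and elliptic ($\Delta^{-1}$ is a parametrix). Put $D=\curl\alpha^{-1}A\alpha$. Then
\[
D\nabla T\equiv\curl\alpha^{-1}AE\equiv Y\Lambda\equiv0 .
\]
So the differential operator $D\nabla$ is zero. This is \eqref{eq:patch}.

Each row of the symbol of $D$ is thus a polynomial vector field in $\xi$, of degree at most $3$, orthogonal to $\xi$. Such a field is the cross product of $\xi$ with a polynomial field of degree at most $2$, which can be chosen to depend linearly on it. Hence $D=A_1\curl$, with a second-order differential operator $A_1$ that has smooth coefficients in $B$.

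\emph{Step 2. Analyticity in time.}
Suppose that $b$ is definite at $x_0$. Choose $r_0<1$ so that $b$ is definite on a ball $B$ containing the closed ball $\overline B_{r_0}$ centered at $x_0$. Let $u$ be a transient field and put $z=\curl(\alpha^{-1}u)$. By Step 1, \eqref{eq:QE} and \eqref{eq:Q3},
\[
\partial_t^2z=-A_1z,\qquad\dv z=0,\qquad\curl(\alpha^2bz)=0\qquad\text{in }\R\times B .
\]
Since $b$ is definite, the last two equations form an elliptic system in $x$. Interior estimates give, for each $t$ and for $r_0/2\le r<r+\delta\le r_0$,
\[
\|\partial_t^2z(t)\|_{L^2(B_r)}\lesssim\|z(t)\|_{H^2(B_r)}\lesssim\delta^{-2}\|z(t)\|_{L^2(B_{r+\delta})},
\]
with constants independent of $r,\delta,t$. All time derivatives of $z$ solve the same equations. Iterating $j$ times with $\delta=r_0/2j$ gives
\[
\|\partial_t^{2j+i}z(t)\|_{L^2(B_{r_0/2})}\le(K_1j)^{2j}\,\|\partial_t^iz(t)\|_{L^2(B_{r_0})},\qquad i=0,1 .
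\]
So $z$ is real-analytic in $t$, with values in $L^2(B_{r_0/2})$. It vanishes for $t\le0$, and therefore for all $t$.

\emph{Step 3. Rotations.}
We have shown that $u\mapsto\curl(\alpha^{-1}u)(x_0)$ vanishes on $\V$. By Lemma \ref{lem:freq}, it vanishes on the rotation $u=y\times(x-x_0)$ for every $y\in\R^3$. But its value on this rotation is $2y/\alpha(x_0)$, a contradiction.
\end{proof}

\subsection{The points where $b$ is singular}\label{sec:lines}

Assume now Hypothesis \ref{hyp}.B; this is the only place where it is used. By Lemma \ref{lem:indef}, there is a single affine function $\ell\not\equiv0$ such that
\begin{equation}\label{eq:ell}
\ell\gamma=2\nabla\ell\qquad\text{on }\overline{\Omega_3}.
\end{equation}
If $\Omega_3$ is empty, take $\ell=1$.

\begin{lemma}\label{lem:closed}
$\Curl(\ell b)=0$ in $\R^3$.
\end{lemma}

\begin{proof}
Wherever $2K=b[\tilde\gamma]$ for some vector $\tilde\gamma$, \eqref{eq:rows} gives
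\begin{equation}\label{eq:goal}
\curl(\ell b_m)=-\tfrac12(\ell\tilde\gamma-2\nabla\ell)\times b_m .
\end{equation}
So the claim holds on $\Omega_3$. By density, it remains to prove it on $\Omega_2$ and $\Omega_1$. In each case we follow a line in $\ker b$ until it reaches points of higher rank.

\medskip\noindent\emph{Step 1. The set $\Omega_2$.}
Let $\tau$ be a local unit vector field spanning $\ker b$. Differentiating $b\tau=0$ gives $(\partial_yb)\tau=-b\,\partial_y\tau$. Hence \eqref{eq:codazzi} and Lemma \ref{lem:gamma} give, for all $y$,
\begin{equation}\label{eq:lie}
(\partial_\tau b)y+b\,\partial_y\tau=-\tfrac12(\gamma\cdot\tau)\,by .
\end{equation}
Taking the scalar product with $\tau$ shows that $b\,\partial_\tau\tau=0$. So $\partial_\tau\tau=0$, and the integral curves of $\tau$ are straight lines.

Fix $x\in\Omega_2$. Let $x+s\tau$, $0\le s<s_1$, be the maximal segment in $\Omega_2$, and let $x_1$ be its endpoint. For $y\in\R^3$, the variation field $J(s)=y+s\,\partial_y\tau(x)$ satisfies $J'=\partial_J\tau$. So \eqref{eq:lie} gives $(bJ)'=-\frac12(\gamma\cdot\tau)bJ$. Thus $b(x_1)J(s_1)$ is a nonzero multiple of $b(x)y$, and $\rank b(x_1)\ge2$. Since $x_1\notin\Omega_2$, it follows that $x_1\in\overline{\Omega_3}$.

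By Lemma \ref{lem:M}(b), $\gamma'=-\frac12(\gamma\cdot\tau)\gamma$ along the segment. So $w=\ell\gamma-2\nabla\ell$ solves the linear equation $w'=-\frac12(w\cdot\tau)\gamma$. It vanishes at $x_1$ by \eqref{eq:ell}, and hence at $x$. This proves the claim on $\Omega_2$, and shows that \eqref{eq:ell} holds on $\overline{\Omega_+}$.

\medskip\noindent\emph{Step 2. Lines in $\Omega_1$.}
Write locally $b=\pm\beta\otimes\beta$ with $\beta$ smooth, and put $\eta=\beta/|\beta|$. By Lemma \ref{lem:alg}, $\beta\cdot(\xi\times v)=0$, so $\beta\cdot\curl E$ has order at most $1$. The second-order symbol of $\curl(b\curl E)$ is therefore parallel to $\xi\times\beta$. The next two terms of \eqref{eq:Q2} contribute
\[
-2i\big(K^T(\xi\times e_1)+\xi\times Ke_1\big)=2i\,K\xi\times e_1 ,
\]
where we used $\tr K=0$. As $QE\equiv0$, the vector $K\xi\times v$ is orthogonal to the plane $\spn(\xi,\beta)$ whenever $\xi\times\beta\ne0$. This plane contains $v$, so it also contains $K\xi$. Since this holds for all such $\xi$,
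\begin{equation}\label{eq:Kform}
K=\theta I+\beta\otimes\zeta
\end{equation}
for a scalar $\theta$ and a vector $\zeta$.

Let $\tau$ be a fixed unit vector and put $\nu=\nabla(\tau\cdot\eta)$. At a point where $\tau\cdot\eta=0$, computing $K^T\tau$ from $b=\pm\beta\otimes\beta$ and from \eqref{eq:Kform} gives
\begin{equation}\label{eq:twist}
\pm|b|\,\nu\times\eta=K^T\tau=\theta\,\tau .
\end{equation}
In particular $\nu\cdot\tau=0$. Thus $\tau\cdot\partial_\tau\eta=0$ whenever $\tau\perp\eta$. Along any line with direction $\tau$, the function $\varphi=\tau\cdot\eta$ therefore satisfies $|\varphi'|\lesssim|\varphi|$ locally. So a line that is orthogonal to $\eta$ at one point remains so while it stays in $\Omega_1$.

\medskip\noindent\emph{Step 3. The endpoint of such a line.}
Fix $x\in\Omega_1$ and a unit vector $\tau\perp\eta(x)$. Let $x+s\tau$, $0\le s<s_1$, be the maximal segment in $\Omega_1$, with endpoint $x_1$. Denote by $\eta(s),\nu(s)$ the values along it, and by $\eta_0,\nu_0$ the values at $x$.

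Take vectors $J_0,J_1$ with $J_0\cdot\nu_0+J_1\cdot\eta_0=0$. Consider the line through $x+\delta J_0$ whose direction is the projection of $\tau+\delta J_1$ on $\eta(x+\delta J_0)^\perp$. At $\delta=0$, this direction has derivative $J_1$. These lines remain orthogonal to $\eta$, and differentiating in $\delta$ gives
\[
J_1\cdot\eta(s)+(J_0+sJ_1)\cdot\nu(s)=0 .
\]
Hence $(\nu(s),\eta(s)+s\nu(s))$ is a multiple of $(\nu_0,\eta_0)$. That is,
\[
\nu=r\,\nu_0,\qquad\eta=r\,(\eta_0-s\nu_0),\qquad r(s)=|\eta_0-s\nu_0|^{-1}\ge(1+s|\nu_0|)^{-1} .
\]
It follows that $\nu\cdot\eta=(\log r)'$ and $\nu\times\eta=r^2\,\nu_0\times\eta_0$.

Take $y=\tau$ and $y'=\eta$ in \eqref{eq:codazzi}, multiply by $\eta$, and use \eqref{eq:Kb}. This gives $(\log|b|)'=\nu\cdot\eta+O(1)$. So $|b|\gtrsim r$ on the segment, and $b(x_1)\ne0$. Since $x_1\notin\Omega_1$, we conclude that $x_1\in\overline{\Omega_+}$.

At $x_1$ we have $2K=b[\gamma]$ and $b\tau=0$, so $K^T\tau=0$. By \eqref{eq:twist}, $|\theta|=|b|\,r^2|\nu_0\times\eta_0|$ tends to $0$ as $s\to s_1$. As $|b|$ and $r$ are bounded below, $\nu_0\times\eta_0=0$. Thus $\theta(x)=0$.

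\medskip\noindent\emph{Step 4. The set $\Omega_1$.}
We now know that $K=\beta\otimes\zeta$ on $\Omega_1$, with $\beta\cdot\zeta=\tr K=0$. Hence $2K=b[\tilde\gamma]$ for a unique smooth field $\tilde\gamma\perp\eta$ on $\Omega_1$. It is bounded, by \eqref{eq:Kb}.

On the segment of Step 3, $b[\tilde\gamma-\gamma]=2K-b[\gamma]$ tends to $0$ as $s\to s_1$, while $|b|$ is bounded below. So $\eta\times(\tilde\gamma-\gamma)\to0$, and hence $\tau\cdot(\tilde\gamma-\gamma)\to0$. Since \eqref{eq:ell} holds at $x_1$, the function $w=\tau\cdot(\ell\tilde\gamma-2\nabla\ell)$ tends to $0$. By Lemma \ref{lem:M}(c), it solves $w'=-\frac12(\tilde\gamma\cdot\tau)w$. Therefore $w=0$ at $x$.

This holds for every $\tau\perp\eta(x)$. So $\ell\tilde\gamma-2\nabla\ell$ is parallel to $\eta$, and thus to each row of $b$. The claim on $\Omega_1$ follows from \eqref{eq:goal}.
\end{proof}

\subsection{Completion of the argument}

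The matrix field $\ell b$ is symmetric, compactly supported and has curl-free rows. By the Poincar\'e lemma, applied twice, $\ell b=\nabla^2\phi$. Since the exterior of a ball is connected, we may take $\phi\in C_c^\infty(\R^3)$.

Suppose $\phi\not\equiv0$. Changing signs if necessary, assume $\max\phi>0$. For small $\delta>0$, the maximum of $\phi+\delta|x|^2$ over a ball containing the support of $\phi$ is attained at an interior point. There $\ell b=\nabla^2\phi\le-2\delta I$, so $b$ is definite at that point. This contradicts Lemma \ref{lem:indef}.

Hence $\ell b=0$. As $\ell$ vanishes at most on a plane, $b=0$, and so $C'=C$. This proves Theorem \ref{thm:unique}. \qed

\end{document}
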